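\documentclass[11pt]{amsart}

\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\newcommand{\mkt}{\ensuremath{M(K_{3,3})}}
\newcommand{\pg}[1]{\ensuremath{\mathrm{PG}(#1)}}
\newcommand{\gf}[1]{\ensuremath{\mathrm{GF}(#1)}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\si}{\operatorname{si}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\ba}{\backslash}

\begin{document}

\title[Binary matroids with no \mkt-minor]
{A short proof of the growth-rate theorem for binary matroids
with no \mkt-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mayhew, Royle, and Whittle determined the largest simple binary
matroids of each rank with no \mkt-minor.
Their proof rests on a long, computer-assisted structure theorem.
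We give a direct proof of the bound and of the description of the
extremal matroids.
It uses only textbook connectivity results, and can be checked by hand.
We also recover the upper bound of four on the critical exponent.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Our subject is the main extremal result of Mayhew, Royle, and
Whittle's paper on excluding Kuratowski graphs.

\begin{theorem}[{\cite[Theorem~4.2]{MRW17}}]
\label{growth}
A simple binary matroid of rank $r\geq 2$ with no \mkt-minor has at
most $h(r)$ elements.
It has exactly $h(r)$ elements if and only if it belongs to
$\mathcal{P}_{r}$.
\end{theorem}

Here $\mathcal{P}_{r}=\{\pg{r-1,2}\}$ for $r\leq 4$.
For $r>4$, the members of $\mathcal{P}_{r}$ are the parallel
connections of \pg{3,2} with members of $\mathcal{P}_{r-3}$, along any
basepoint.
The number $h(r)$ is their common size, so $h(1)=1$, $h(2)=3$,
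$h(3)=7$, and $h(r+3)=h(r)+14$.
In other words, $14r/3-h(r)$ is $7$, $11/3$, or $19/3$ when $r$ is
congruent to $0$, $1$, or $2$ modulo~$3$, respectively.

Kung~\cite{Kun87} had earlier obtained the bound $10r$.
To our knowledge, the only previous proof of Theorem~\ref{growth} is
the one in~\cite{MRW17}.
It depends on the classification of the internally $4$-connected
binary matroids with no \mkt-minor.
That classification fills a memoir~\cite{MRW10}, involves two infinite
non-cographic families and eighteen sporadic matroids, and requires
computer checks.
We use no result from either of these works.

Call a matroid \emph{dense} if it is a simple binary matroid of rank
four with at least twelve elements.
We replace the classification by a direct proof of the next statement.

\begin{theorem}
\label{density}
A simple binary matroid of rank $r\geq 2$ with at least $4r-4$
elements has an \mkt-minor or a dense minor.
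\end{theorem}

In a smallest counterexample, every element lies in four triangles, and
contracting any triangle leaves a matroid that is $3$-connected up to
parallel elements.
The triangles that meet the contracted one become parallel pairs.
The key step, in Section~\ref{pairs}, shows that four suitable pairs
already force an \mkt-minor.
The reason is that any four elements of a $3$-connected binary matroid
can be kept in a wheel minor of rank three or four.
We prove Theorem~\ref{density} in Section~\ref{counting}, and deduce
Theorem~\ref{growth} in Section~\ref{extremal}.
In Section~\ref{critical} we recover the bound on the critical exponent
from~\cite{MRW17}.
We do not reprove the equality case of that bound, nor the lists of
internally $4$-connected matroids and the algorithms in that paper.

Contracting elements that lie in few triangles, and counting across
small separations, is Mader's method for graphs~\cite{Mad68}.
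Kung~\cite{Kun86,Kun87} brought arguments of this kind to binary
matroids; see also~\cite{AGR14}.
The intermediate bound $4r-5$ for $3$-connected matroids, and the final
reduction by $1$- and $2$-sums, are as in~\cite{MRW17}.
Lemma~\ref{four} belongs to the theory of rounded sets~\cite{OR90}, and
we claim no novelty for it.
In particular, Boros and Oxley~\cite{BO26} study minimal $3$-connected
minors containing at most four given elements, starting from the same
observation about triangles and triads.

\section{Preliminaries}
\label{prelim}

Terminology follows Oxley~\cite{Oxl11}.
We need three standard results; see Theorem~4.3.1, Lemma~8.7.3, and
Corollary~12.1.3 of that book.

\begin{proposition}
\label{tools}
Let $M$ be a matroid.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Tutte)} If $M$ is connected and $z\in E(M)$, then
$M\ba z$ or $M/z$ is connected.
\item \textup{(Bixby)} If $M$ is $3$-connected and $z\in E(M)$, then
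$\si(M/z)$ or $\co(M\ba z)$ is $3$-connected.
\item \textup{(Seymour)} Let $M$ be $3$-connected, and let $N$ be a
$3$-connected minor with at least four elements that is not a wheel or
a whirl.
Then $M$ can be built from a copy of $N$ by single-element extensions
and coextensions, with every intermediate matroid $3$-connected.
\end{enumerate}
\end{proposition}

We regard a binary matroid $M$ as a multiset $E$ of vectors spanning a
space $V$ over \gf{2}, and write $\spn{X}$ for the span of $X$.
To contract $C\subseteq E$ is to work modulo $\spn{C}$.
If $W$ is any subspace of $V$, then $M/W$ denotes the matroid
represented by the images of $E-W$ in $V/W$.
A \emph{$W$-class} is a parallel class of $M/W$; that is, a non-empty
intersection of $E$ with a coset of $W$ other than $W$ itself.
If $C$ is independent modulo $W$, then $W$ embeds in $V/\spn{C}$, and
we identify it with its image.
When $U$ has dimension two, a $U$-class is \emph{heavy} if it contains
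at least three distinct vectors.
All our copies of \mkt\ come from the next observation.

\begin{proposition}
\label{grid}
Let $U$ be a subspace of dimension two.
If three heavy $U$-classes are independent modulo $U$, then $M$ has an
\mkt-restriction.
\end{proposition}

\begin{proof}
Let $U=\spn{u,v}$.
Any three vectors in a coset of $U$ can be written as $x$, $x+u$,
$x+v$.
So $E$ contains $x_{i}$, $x_{i}+u$, and $x_{i}+v$ for $i=1,2,3$, where
$x_{1},x_{2},x_{3},u,v$ are independent.
These nine vectors are the columns of the incidence matrix of $K_{3,3}$
with one row removed.
\end{proof}

\begin{lemma}
\label{bridge}
Let $W$ be a subspace of dimension $d\in\{2,3\}$, and let $K$ be a
component of $M/W$ such that $W\subseteq\spn{K}$.
There is a set $C\subseteq K$, independent modulo $W$, such that some
$W$-class of $M/C$ contains $d+1$ linearly independent members of $K$.
\end{lemma}

\begin{proof}
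If $K$ is linearly dependent, choose $z$ in a circuit of $M|K$.
By Proposition~\ref{tools}(i), we can delete or contract $z$ so that
$K-z$ is connected modulo $W$.
In both cases $K-z$ still spans $W$.
It has at least two elements, so none of them falls into $W$.
Repeating this step, we may assume that $K$ is independent.

Now $(M/W)|K$ has corank $d$.
A connected binary matroid of rank $d\in\{2,3\}$ has a circuit of size
$d+1$.
(For $d=3$, note that any five points of the Fano plane include the
complement of a line.)
Hence $(M/W)|K$ has a cocircuit $Y$ of size $d+1$.
The hyperplane $K-Y$ has rank $|K|-d-1$, so it is independent modulo
$W$.
After we contract it, $Y$ is an independent subset of a single
$W$-class.
\end{proof}

\section{Four parallel pairs}
\label{pairs}

We write $\mathcal{W}_{4}$ for the wheel with four spokes.

\begin{lemma}
\label{four}
Let $S$ be a set of four elements in a $3$-connected binary matroid
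$N$.
Then $S$ is contained in a minor of $N$ that is either
\begin{enumerate}[label=\textup{(\roman*)}]
\item isomorphic to $M(K_{4})$, or
\item isomorphic to $M(\mathcal{W}_{4})$, with $S$ as a cobasis or as
the set of spokes.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that no proper $3$-connected minor of $N$ contains $S$.
The matroid $N$ is simple and cosimple, with rank and corank at least
three.
If either equals three, then $N$ is $M(K_{4})$, $F_{7}$, or
$F_{7}^{*}$, and (i) holds.
So assume that both are at least four, and let $Z=E(N)-S$.
Then $|Z|\geq 4$.

Call a triangle or triad \emph{special} if exactly two of its elements
are in $S$.
If $z\in Z$ is in no special triangle, then $\si(N/z)$ can be chosen to
contain $S$, so it is not $3$-connected.
By duality and Proposition~\ref{tools}(ii), every element of $Z$ is in
a special triangle or a special triad.

Assume that every element of $Z$ is in a special triangle.
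Then $S$ is a basis, and $N$ is the cycle matroid of a simple graph on
five vertices in which $S$ is the set of edges at one vertex.
As $N$ is cosimple, the other four vertices induce a graph with minimum
degree at least two, and this graph has a $4$-cycle.
Thus $S$ is the set of spokes of an $M(\mathcal{W}_{4})$-restriction.
Dually, if every element of $Z$ is in a special triad, then $S$ is the
rim of an $M(\mathcal{W}_{4})$-minor, and the rim is a cobasis.

We may now assume that some $z\in Z$ is in no special triad, and that
some $z^{*}\in Z$ is in no special triangle.
Let $S=\{x_{1},x_{2},x_{3},x_{4}\}$, where $\{z,x_{1},x_{2}\}$ is a
triangle.
Circuits and cocircuits of $N$ have even intersection, so each special
triad meets $S$ in $\{x_{1},x_{2}\}$ or $\{x_{3},x_{4}\}$.
Using a special triad that contains $z^{*}$, we see that the same is
true of each special triangle.
A pair lies in at most one triangle and at most one triad.
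Therefore $Z$ consists of exactly four elements: $x_{1}+x_{2}$,
$x_{3}+x_{4}$, and elements $p$ and $q$ for which $\{p,x_{1},x_{2}\}$
and $\{q,x_{3},x_{4}\}$ are triads.

The triads show that no circuit in $Z$ contains $p$ or $q$, so $Z$ is
independent.
Dually it is coindependent, so $S$ is both a basis and a cobasis.
The fundamental circuits of $p$ and $q$ meet both triads evenly, and
$N$ is simple, so after relabelling we have $p=x_{1}+x_{3}+x_{4}$ and
$q=x_{1}+x_{2}+x_{3}$.
Thus $N$ is a wheel with spokes $x_{1}$, $x_{1}+x_{2}$, $x_{3}$, and
$x_{3}+x_{4}$.
\end{proof}

\begin{lemma}
\label{key}
Let $\{a,b,c\}$ be a triangle of a simple binary matroid $M$, and let
$U=\spn{a,b}$.
Assume that $\si(M/U)$ is $3$-connected, and that $E$ contains pairs
\[
\{x,x+a\},\quad \{x',x'+a\},\quad \{y,y+b\},\quad \{y',y'+b\}
\]
lying in four distinct $U$-classes.
Then $M$ has an \mkt-minor.
\end{lemma}

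\begin{proof}
We first record two configurations, each of which gives an
\mkt-restriction in any minor where it occurs.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item The elements $a$, $b$, $c$, $x$, $x+a$, $x'$, $x'+a$, $u$, $u'$,
and $v$, where $a,b,x,x',v$ are independent and
\[
x+u\equiv x'+u'\equiv b+v \pmod{\spn{a}}.
\]
\item The elements $e$, $s_{i}$, and $s_{i}+s_{i+1}+e$, for $i$ modulo
$4$, where $e,s_{1},\ldots,s_{4}$ are independent.
\end{enumerate}
For (A), apply Proposition~\ref{grid} to $\spn{a,b+v}$ and the triples
$\{x,x+a,u\}$, $\{x',x'+a,u'\}$, and $\{b,c,v\}$.
For (B), apply it to $\spn{e+s_{1},e+s_{3}}$ and the triples
$\{e,s_{1},s_{3}\}$ and
$\{s_{i},\,s_{i}+s_{1}+e,\,s_{i}+s_{3}+e\}$ for $i=2,4$.

Let $H=\si(M/U)$, whose elements we identify with the $U$-classes.
Let $X,X',Y,Y'$ be the classes of $x,x',y,y'$, and let
$S=\{X,X',Y,Y'\}$.
The minor of $H$ given by Lemma~\ref{four} is obtained by deletions and
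by contracting an independent set.
Contracting one representative in $M$ of each class in this set leaves
$U$ and the four pairs intact.
So we may assume that $H$ is itself that minor, and that $M$ consists
of $a$, $b$, $c$, the four pairs, and one vector for each element of
$E(H)-S$.
We are free to interchange $a$ with $b$, provided we also interchange
$\{X,X'\}$ with $\{Y,Y'\}$.

\begin{sublemma}
The lemma holds if $H\cong M(K_{4})$.
\end{sublemma}

\begin{proof}
The set $S$ contains at most one triangle of $H$, so by symmetry no
triangle within $S$ contains both $X$ and $X'$.
If some triangle contains both, delete its third element; otherwise
delete any element outside $S$.
What remains is the union of two triangles $\{X,P,R\}$ and
$\{X',P',R\}$.
Choose $u\in P$, $u'\in P'$, and $v\in R$.
Then $x+u$, $x'+u'$, and $b+v$ are congruent modulo $U$.
Two of $P$, $P'$, $R$ are $Y$ and $Y'$, so we are free to add $b$ to
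two of $u$, $u'$, $v$.
This lets us make the three sums congruent modulo $\spn{a}$, which
gives~(A).
\end{proof}

From now on $H\cong M(\mathcal{W}_{4})$.
Let $\tau\in U$ be the sum of representatives of the four rim elements.

\begin{sublemma}
The lemma holds if $S$ is a cobasis, or if $S$ is the set of spokes and
$\tau\in\{0,c\}$.
\end{sublemma}

\begin{proof}
Work in $M/c$, and let $e$ be the common image of $a$ and $b$.
Choose a representative for each element of $H$.
Each triangle of $H$ then sums to $0$ or $e$; call it \emph{odd} in the
second case.
If all four triangles are odd, we have~(B).
Each member of $S$ has two representatives, differing by $e$, and
exchanging them reverses the parity of the triangles that contain it.

The four triangles form a basis for the cycle space of $H$.
If $S$ is a cobasis, then no non-empty cycle avoids $S$, so the
incidence matrix between the triangles and $S$ is non-singular over
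\gf{2}.
Hence we can make all the triangles odd.
If $S$ is the set of spokes and $\tau\in\{0,c\}$, then the number of
odd triangles is even.
We can reverse any two consecutive triangles, so again we can make all
of them odd.
\end{proof}

It remains to consider the case that $S$ is the set of spokes and
$\tau\in\{a,b\}$.
Label the spokes so that $X$ and $Y$ are consecutive, as are $X'$ and
$Y'$.
By exchanging names within the four pairs, we may assume that $x+y$ and
$x'+y'$ are rim vectors.

First assume that the other rim vectors are $x'+y+g$ and $x+y'+g'$,
where $g,g'\in U$.
Since $g+g'=\tau\ne 0$, they are not both equal to $c$, so by symmetry
$g\in\{0,a\}$.
Now (A) holds with
\begin{equation}
\label{claw}
u=x+y,\qquad u'=x'+y+g,\qquad v=y+b.
\end{equation}

Otherwise, the other rim vectors are $y+y'+g$ and $x+x'+g'$, where
again $g,g'\in U$ and $g+g'=\tau$.
If $g\in\{0,a\}$, then contracting $x'+y'$ turns the first of them into
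$x'+y+g$, and \eqref{claw} gives~(A).
The case $g'\in\{0,b\}$ is symmetric.
As $\tau\in\{a,b\}$, this leaves only $(g,g')=(c,a)$ and
$(g,g')=(b,c)$, and by symmetry we take the former.
Contract $y+y'+c$, so that $y'+b$ becomes $y+a$, and $x'+y'$ becomes
$x'+y+c$.
The resulting minor contains the triples
\[
\{x,\ x+y,\ x+x'+a\},\qquad
\{a,\ y+a,\ x'\},\qquad
\{b,\ y+b,\ x'+y+c\}.
\]
They lie in three independent cosets of $\spn{y,x'+a}$, so
Proposition~\ref{grid} completes the proof.
\end{proof}

\section{The density bound}
\label{counting}

\stepcounter{theorem}

\begin{proof}[Proof of \textup{Theorem~\ref{density}}]
Let $M$ be a counterexample whose rank $r$ is as small as possible.
Since $|E|\geq 4r-4$ and $M$ is not dense, $r\geq 5$.
Every simple minor of $M$ with rank $r'$, where $2\leq r'<r$, has at
most $4r'-5$ elements.

\begin{sublemma}
\label{triangles}
Every element of $M$ is in at least four triangles.
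\end{sublemma}

\begin{proof}
If $e$ is in $t$ triangles, then $\si(M/e)$ has $|E|-1-t$ elements.
Therefore $4r-5-t\leq 4(r-1)-5$.
\end{proof}

\begin{sublemma}
\label{connected}
Let $W$ be a subspace of dimension $d\leq 3$.
If $d=3$, assume that $W$ contains a triangle of $M$.
Then $M/W$ is connected.
\end{sublemma}

\begin{proof}
Assume otherwise, and choose $W$ with $d$ as small as possible.
If $K$ is a component of $M/W$ and $W'=W\cap\spn{K}$, then
$\spn{K}\cap\spn{E-K}\subseteq W'$, so $M/W'$ is disconnected.
By the choice of $d$, it follows that $W\subseteq\spn{K}$.

Partition $E-W$ into two non-empty unions of components, $K_{1}$ and
$K_{2}$, and let $r_{i}=r(K_{i})$.
Then $\spn{K_{1}}\cap\spn{K_{2}}=W$ and $r_{1}+r_{2}=r+d$.
Moreover $2\leq r_{i}<r$, where we use \ref{triangles} if $d=0$.
Let $q=|E\cap W|$.
Let $k_{i}$ be the largest number of distinct non-zero vectors of $W$
that occur in a matroid $M/C$, where $C\subseteq K_{i}$ is independent
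modulo $W$.
Such a contraction does not disturb $\spn{K_{3-i}}$, so
$|K_{3-i}|+k_{i}\leq 4r_{3-i}-5$.
Adding these two inequalities, and using
$|K_{1}|+|K_{2}|+q\geq 4r-4$, we find that
\begin{equation}
\label{count}
k_{1}+k_{2}\leq q+4d-6.
\end{equation}

Since $k_{i}\geq q$, this forces $d\geq 2$.
Apply Lemma~\ref{bridge} to a component in $K_{i}$.
It gives a set $C_{i}\subseteq K_{i}$, and an independent set $Y_{i}$
of $d+1$ vectors in one $W$-class of $M/C_{i}$.
If we also contract $y\in Y_{i}$, then each other $y'\in Y_{i}$ becomes
the vector $y+y'$ of $W$.

If $d=2$, we can produce in this way any two of the three non-zero
vectors in $W$.
Hence $k_{i}\geq 2$, and $k_{i}=3$ if $q>0$.
This contradicts~\eqref{count}.

Thus $d=3$.
Let $U\subseteq W$ be the span of a triangle of $M$.
Write $j=q-3$ and $j_{i}=k_{i}-3$.
These numbers count vectors in the four-element set $W-U$,
and~\eqref{count} becomes
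\begin{equation}
\label{count3}
j_{1}+j_{2}\leq j+3.
\end{equation}
The set $Y_{i}$ is independent, so it is not a coset of $U$.
It therefore splits between two cosets as $2+2$ or as $3+1$.

In the first case, the parts are $\{y,y+u\}$ and $\{y',y'+u'\}$, where
$u$ and $u'$ are distinct non-zero vectors of $U$.
Contracting $y$ produces two vectors of $W-U$, and contracting $y+u$
produces the other two.
One of these pairs contains at most $j/2$ members of $E$, so
$j_{i}\geq 2+j/2$.
In the second case, contracting the isolated vector shows that
$j_{i}\geq\max\{3,j\}$, and this is at least $2+j/2$ unless $j=3$.

It now follows from~\eqref{count3} that $j=j_{1}=j_{2}=3$, and that
both $Y_{1}$ and $Y_{2}$ split as $3+1$.
But then $W-U$, $Y_{1}$, and $Y_{2}$ supply three independent heavy
$U$-classes in $M/(C_{1}\cup C_{2})$, contrary to
Proposition~\ref{grid}.
\end{proof}

\begin{sublemma}
\label{classes}
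Let $U$ be the span of a triangle of $M$.
Then $\si(M/U)$ is $3$-connected, at most two $U$-classes are heavy,
and at most one has four elements.
\end{sublemma}

\begin{proof}
Let $H=\si(M/U)$.
It is connected by~\ref{connected}.
If $H$ has a $2$-separation, then the spans of the two sides meet in a
single non-zero vector of $V/U$.
This vector determines a subspace $W\supseteq U$ of dimension three
for which $M/W$ is disconnected, contradicting~\ref{connected}.

Three heavy classes cannot be independent in $H$, by
Proposition~\ref{grid}.
Nor can they form a triangle of $H$, for together with $E\cap U$ they
would form a dense restriction.
Finally, if two classes have four elements, take a circuit of $H$
containing both, and contract it to a triangle containing both.
This gives a simple rank-$4$ minor of $M$ with at least $3+4+4+1$
elements, which is again dense.
\end{proof}

Given a triangle $\{a,b,c\}$ with span $U$, let $\mathcal{A}$ be the
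set of $U$-classes containing a pair of the form $\{x,x+a\}$.
Define $\mathcal{B}$ similarly, using $b$.

\begin{sublemma}
\label{choice}
The triangle can be chosen so that $|\mathcal{A}|,|\mathcal{B}|\geq 3$.
\end{sublemma}

\begin{proof}
The pairs $\{x,x+a\}$ in $U$-classes correspond to the triangles
containing $a$, other than $\{a,b,c\}$.
A class with four elements contains two such pairs, and any other class
contains at most one.
The same holds for $b$.

If some triangle is in no $F_{7}$-restriction, choose that triangle.
Then no class has four elements, and the claim follows
from~\ref{triangles}.
Otherwise every triangle is in an $F_{7}$-restriction.
An element of $F_{7}$ is in only three triangles, so \ref{triangles}
implies that each element of $M$ is in two $F_{7}$-restrictions, and
hence in at least five triangles.
Since at most one class has four elements, any triangle will do.
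\end{proof}

A class in $\mathcal{A}\cap\mathcal{B}$ is heavy, so
$|\mathcal{A}\cap\mathcal{B}|\leq 2$.
By~\ref{choice} we can choose $X\in\mathcal{A}-\mathcal{B}$ and
$Y\in\mathcal{B}-\mathcal{A}$, then $X'\in\mathcal{A}-\{X\}$, and then
$Y'\in\mathcal{B}-\{Y,X'\}$.
These four classes are distinct, so \ref{classes} and Lemma~\ref{key}
show that $M$ has an \mkt-minor.
This contradiction proves the theorem.
\end{proof}

\section{The growth-rate}
\label{extremal}

Before proving Theorem~\ref{growth}, we dispose of dense minors in
$3$-connected matroids.

\begin{lemma}
\label{splitter}
A $3$-connected binary matroid with rank at least five and a dense
minor has an \mkt-minor.
\end{lemma}

\begin{proof}
A simple rank-$4$ binary matroid that is not $3$-connected has at most
$7+3$ elements.
So dense matroids are $3$-connected, and they are too large to be
wheels or whirls.
Consider the first coextension in the sequence given by
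Proposition~\ref{tools}(iii).
It lets us assume that our matroid $M$ has rank five, and that $M/z$ is
dense for some element $z$.

Write $V=V_{0}\oplus\spn{z}$, and represent $M/z$ in $V_{0}$.
Each point $x$ of $M/z$ corresponds to a unique element $x+g(x)z$ of
$M$, where $g(x)\in\gf{2}$.
Say that $x$ is \emph{raised} if $g(x)=1$, and \emph{level} otherwise.
By changing the complement $V_{0}$, we can add any linear function to
$g$.
As $M$ is cosimple, at least two points are raised for every choice of
$V_{0}$.
If $x$ and $x'$ are raised and $U=\spn{x,x'}$, then
$\{z,x+z,x'+z\}$ is a heavy $U$-class.
So, by Proposition~\ref{grid}, it is enough to find two raised points
such that two non-trivial cosets of their span $U$ in $V_{0}$ each
contain at least three level points.

At most three non-zero vectors of $V_{0}$ are missing from $M/z$, and
they lie in a subspace $\Pi$ of dimension three.
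Thus $M/z$ contains the eight points of $A=V_{0}-\Pi$, and at least
four points of $\Pi$.
There are sixteen subsets of $A$ with sum zero, namely $\emptyset$,
$A$, and the fourteen affine planes.
These are exactly the supports in $A$ of the linear functions.
Let $\sigma$ be the sum of the raised points in $A$.
We can therefore arrange for the set of raised points in $A$ to be any
subset of $A$ with sum $\sigma$.

Assume that $\sigma=0$ or $\sigma\in A$, and arrange that at most one
point of $A$ is raised.
If two points of $\Pi$ are raised, let $U$ be their span.
Then $A$ is the union of two cosets of $U$, and we are done.
Otherwise the raised points are $\sigma\in A$ and a single point
$d\in\Pi$.
Let $U=\spn{\sigma,d}$.
Each non-trivial coset of $U$ contains two level points of $A$ and two
vectors of $\Pi$.
There are at least three level points in $\Pi-U$, so at least two of
these cosets contain a third level point.

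Finally, assume that $\sigma\in\Pi-\{0\}$, and arrange that the raised
points of $A$ are $p$ and $p+\sigma$.
As $M/z$ has at least three points in $\Pi-\{\sigma\}$, it has two, $d$
and $d'$, such that $\{\sigma,d,d'\}$ is a basis of $\Pi$.
If $d$ or $d'$ is raised, add to $g$ the linear function $\ell$ with
\[
\ell(\sigma)=0,\qquad \ell(d)=g(d),\qquad \ell(d')=g(d'),\qquad
\ell(p)=1.
\]
The support of $\ell$ in $A$ consists of $\{p,p+\sigma\}$ and one other
pair with sum $\sigma$.
So in every case we may assume that $d$ and $d'$ are level, and that
the raised points of $A$ form a pair with sum $\sigma$.
Let $U$ be the span of this pair.
The distinct cosets $d+U$ and $d'+U$ each contain two level points of
$A$ and a level point of $\Pi$, as required.
\end{proof}

Together with Theorem~\ref{density}, this gives the following bound.

\begin{corollary}
\label{threeconn}
A $3$-connected binary matroid of rank $r\geq 5$ with no \mkt-minor has
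no dense minor, and has at most $4r-5$ elements.
\end{corollary}

We recall how low connectivity looks in coordinates.
Let $M$ be a simple connected binary matroid with a $2$-separation
$(E_{1},E_{2})$.
Then $\spn{E_{1}}\cap\spn{E_{2}}$ contains a single non-zero vector
$p$.
We call the simple matroids $M_{1}$ and $M_{2}$ on $E_{1}\cup\{p\}$ and
$E_{2}\cup\{p\}$ the \emph{parts} of $M$.
They are isomorphic to minors of $M$~\cite[Theorem~8.3.1]{Oxl11}.
Their ranks satisfy $r_{1}+r_{2}=r(M)+1$ and $2\leq r_{i}<r(M)$.
If $p\in E$, then $M$ is their parallel connection; otherwise it is
their $2$-sum.
A $3$-connected minor of $M$ with at least four elements is isomorphic
to a minor of one of the parts~\cite[Proposition~8.3.5]{Oxl11}.

\begin{proof}[Proof of \textup{Theorem~\ref{growth}}]
Since \mkt\ is $3$-connected and has rank five, the members of
$\mathcal{P}_{r}$ have no \mkt-minor.
They have $h(r)$ elements.
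For positive integers $m$ and $n$ we have
\begin{equation}
\label{super}
h(m)+h(n)-1\leq h(m+n-1),
\end{equation}
with equality if and only if $m$ or $n$ is congruent to $1$ modulo~$3$.
Indeed, it suffices to check this for $m,n\leq 3$, where the strict
cases read $5<7$, $9<15$, and $13<17$.

Let $M$ be a simple rank-$r$ binary matroid with no \mkt-minor and with
$|E|\geq h(r)$.
We prove by induction on $r\geq 1$ that $M\in\mathcal{P}_{r}$.
This is clear for $r\leq 4$, so let $r\geq 5$.
Then $h(r)>4r-5$, so $M$ is not $3$-connected, by
Corollary~\ref{threeconn}.
If $M$ is a direct sum of matroids with positive ranks $r_{1}$ and
$r_{2}$, then induction and~\eqref{super} give
\[
|E|\leq h(r_{1})+h(r_{2})\leq h(r-1)+1<h(r).
\]
Hence $M$ is connected and has a $2$-separation.
Its parts satisfy
\[
h(r)\leq |E|\leq |E(M_{1})|+|E(M_{2})|-1
\leq h(r_{1})+h(r_{2})-1\leq h(r).
\]
Equality holds throughout.
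So $M$ is the parallel connection of $M_{1}\in\mathcal{P}_{r_{1}}$ and
$M_{2}\in\mathcal{P}_{r_{2}}$ along $p$, and we may assume that
$r_{2}\equiv 1\pmod{3}$.
Thus $M_{2}$ consists of copies of \pg{3,2} joined at points in a
tree-like fashion.
We can build it one copy at a time, beginning with a copy that
contains $p$.
Attaching the copies to $M_{1}$ in this order shows that
$M\in\mathcal{P}_{r}$.
\end{proof}

\section{Critical exponents}
\label{critical}

For a loopless binary matroid $M$, the critical exponent $c(M;2)$ is
the least $k$ such that some linear map $V\to\gf{2}^{k}$ is non-zero on
every element.
We use Edmonds' covering theorem~\cite{Edm65}: if $|X|\leq k\,r(X)$ for
all $X\subseteq E$, then $E$ is a union of $k$ independent sets.
Applying it to the critical exponent is the idea behind Jaeger's
$8$-flow theorem~\cite{Jae79}.

\begin{corollary}[{\cite{MRW17}}]
If $M$ is a loopless binary matroid with no \mkt-minor, then
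$c(M;2)\leq 4$.
\end{corollary}

\begin{proof}
We use induction on the rank, and may assume that $M$ is simple with
rank at least five.
Suitable maps on the summands of a direct sum combine to give one on
$M$.
So do maps on the two parts of a $2$-separation, since we can make them
agree at $p$ by composing one with an automorphism of $\gf{2}^{4}$.
Thus we may assume that $M$ is $3$-connected.

By Corollary~\ref{threeconn}, $M$ has no dense minor.
Applying Theorem~\ref{density} to restrictions shows that
$|X|\leq 4r(X)$ for every $X\subseteq E$.
Hence $E$ is a union of four independent sets.
For each of them, choose a linear function that takes the value $1$ on
all its members.
These four functions are the coordinates of the required map.
\end{proof}

\end{document}
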